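\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[Escape in the mirror model]
{A better exponent for the escape probability in the Lorentz mirror model on $\mathbb Z^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the escape probability in the planar Lorentz mirror model satisfies
\[
\PP(0\leftrightarrow Q(n)^c)\ge \frac1{300}\,n^{-18/23},
\]
whatever the density of mirrors. The previous bound was $1/(2n+1)$.
\end{abstract}
\maketitle

Fix $0<p\le1$. Each vertex $v\in\Z^2$ independently receives a \emph{state}
$\omega_v$: it is empty with probability $1-p$, and holds each of the two
diagonal mirrors with probability $p/2$. Call this law $\mu$. Light travels
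along the edges, goes straight through empty vertices and is reflected by
mirrors. A state is thus one of the three pairings of the four edges at a
vertex, and the states partition the edges into trajectories, which together
pass through every vertex exactly twice. Closed trajectories are called
\emph{loops}. With $Q(n)=[-n,n]^2$, let
\[
\pi(n)=\PP_p(0\leftrightarrow Q(n)^c)
\]
be the probability that the ray leaving the origin along a given edge reaches a
vertex outside $Q(n)$. By symmetry the choice of the edge does not matter.

At $p=1$ the trajectories are the interfaces of critical bond percolation and
$\pi(n)\to0$, see \cite[\S13.3]{G}. For $p<1$ rays cross one another, and it is
open whether $\pi(n)\to0$. Field theory and simulations \cite{NSSO} predict decay
of order $1/\log n$. Kozma and Sidoravicius \cite{KS} observed that a cylinder of
odd circumference always carries an infinite trajectory, and deduced that
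$\pi(n)\ge1/(2n+1)$. Later work has treated even cylinders \cite{Li,R1}, high
dimensions \cite{EGH} and loop weight two \cite{R2}. In the plane the bound of
\cite{KS} is still the one quoted \cite{GH,R2}, and we know of no improvement of
its order for any $0<p<1$. We gain a power of $n$, uniformly in $p$.

\begin{thm*}
For every $0<p\le1$ and every integer $n\ge1$,
\[
\PP_p(0\leftrightarrow Q(n)^c)\ge\frac1{300}\,n^{-18/23}.
\]
\end{thm*}

Two other quantities appear in the proof. An \emph{arm} is one of the four rays
leaving the origin, stopped when it returns to the origin or leaves $Q(n)$. In
the second case it \emph{escapes}. Arms do not depend on $\omega_0$. Put
\[
\pi_4(n)=\PP(\text{all four arms escape}),\qquad
\chi(n)=\sum_{r=0}^{n-1}\pi(r).
\]
We shall prove, the second inequality under the assumption $\pi(n)\le\frac12$, that
\[
\pi_4(n)\le\pi(n)^{14/9},\qquad
np\,\chi(n)\pi_4(n)\ge\frac1{2400},\qquad
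p\,\chi(n)\le800\,n\pi(n).
\]
The second comes from parity and the resampling argument of O'Donnell, Saks,
Schramm and Servedio \cite{OSSS}. The first and third take the place of the van
den Berg--Kesten--Reimer inequality and of Russo--Seymour--Welsh theory. Neither
tool applies here, since any two rays may share vertices and the model has no
monotonicity. Both substitutes rest on one entropy estimate, with which we
begin. It is modelled on the relative entropy form of Shearer's lemma
\cite{GLSS}, where, unlike here, the sets of variables are fixed in advance.
Relative entropy along an exploration was used in percolation by Dewan and
Muirhead \cite{DM}.

\medskip

Let $(x_v)$ be finitely many independent variables with a common law $\nu$ on a
finite set, from which values of probability zero have been removed. An
\emph{exploration} reads distinct variables one at a time, and uses the values
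seen so far to choose the next variable or to stop. We use the same letter for
an exploration and for the sequence of values that it reads. Several explorations
run in turn, skipping variables already read, form a single exploration. A
\emph{history} of an exploration is a possible proper initial segment $h$ of
its sequence. We regard $h$ as an event, and write $w(h)$ for the index read next.

Fix an event $B$ of positive probability and let $\PP_B=\PP(\,\cdot\mid B)$. For
explorations $\alpha,\beta$ define the relative entropies
\[
D(\beta)=\E_B\log\frac{\PP_B(\beta)}{\PP(\beta)},\qquad
D(\beta\mid\alpha)=\E_B\log\frac{\PP_B(\beta\mid\alpha)}{\PP(\beta\mid\alpha)}.
\]
The chain rule and the data processing inequality give
\begin{gather}
\sum_{i=1}^m D(\alpha_i\mid\alpha_1,\dots,\alpha_{i-1})\le\log\frac1{\PP(B)},
\label{chain}\\
D(\alpha)\ge\log\frac1{\PP(A)}\quad
\text{if $A\supseteq B$ is determined by $\alpha$.}\label{data}
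\end{gather}
For a history $h$ of $\beta$, with $w=w(h)$, put
\[
f_h(s)=\frac{\PP_B(h,\ x_w=s)}{\nu(s)},\qquad
f_h^\alpha(s)=\frac{\PP_B(h,\ x_w=s,\ \alpha\text{ does not read }w)}{\nu(s)}.
\]

\begin{lem}\label{entropy}
Let $\beta,\alpha_1,\dots,\alpha_m$ be explorations and let $0\le\theta\le1$.
Suppose that for every history $h$ of $\beta$ there are a constant $z\ge0$ and a
function $y\ge0$ with
\[
f_h=z+y,\qquad \frac1m\sum_{i=1}^m f_h^{\alpha_i}=z+\theta y.
\]
Then $\frac1m\sum_{i=1}^m D(\beta\mid\alpha_i)\ge\theta^2D(\beta)$.
\end{lem}

\begin{proof}
The functional $\Ent f=\nu(f\log f)-\nu(f)\log\nu(f)$ is convex and homogeneous
of degree one on nonnegative functions, hence subadditive. Expand
$D(\beta\mid\alpha)$ by the chain rule along the steps of $\beta$. A step at a
variable read by $\alpha$ contributes nothing. At any other step the conditional
law of the variable under $\PP$ is $\nu$. Therefore
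\[
D(\beta\mid\alpha)=\sum_h\sum_a
\Ent\Big(s\mapsto\frac{\PP_B(h,\ \alpha=a,\ x_{w(h)}=s)}{\nu(s)}\Big)
\ge\sum_h\Ent f_h^\alpha,
\]
where $a$ runs over the outcomes of $\alpha$ in which $w(h)$ is not read.
In the same way $D(\beta)=\sum_h\Ent f_h$. By convexity it remains to show that
$\Ent(z+\theta y)\ge\theta^2\Ent(z+y)$. We may assume that $\theta$ and
$\bar y=\nu(y)$ are positive. Taylor's formula gives
\[
\Ent(z+\theta y)=\theta^2\,\nu\Big((y-\bar y)^2
\int_0^1\frac{(1-t)\,dt}{z+\theta((1-t)\bar y+ty)}\Big),
\]
and the integral decreases as $\theta$ increases.
\end{proof}

The constant $z$ will come from a simple feature of the model: splicing a loop
into a ray, or cutting one out, does not change where the ray ends. The
invariance under cutting is also noted in \cite{GH}.

\begin{lem}\label{four}
For all $n\ge1$ we have $\pi_4(n)\le\pi(n)^{14/9}$.
\end{lem}

\begin{proof}
The variables are the states in $Q(n)\setminus\{0\}$. Let $\alpha_1,\dots,\alpha_4$
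be the explorations that follow the four arms, and let $B$ be the event that all
four escape. An arm that returns to the origin is the reversal of another arm,
and apart from this the arms are edge-disjoint. So on $B$ no variable is read by
more than two arms.

Fix $i$ and a history $h$ of $\alpha_i$, and let $w=w(h)$. Then
$f_h=z+\sum_{j\ne i}y_j$, where
\begin{align*}
z(s)&=\PP_B(h,\ \omega_w=s,\ \text{no arm other than $i$ visits }w)/\mu(s),\\
y_j(s)&=\PP_B(h,\ \omega_w=s,\ \text{arm $j$ visits }w)/\mu(s).
\end{align*}
We claim that $z$ is constant. Suppose that $B$ and $h$ occur and that only arm
$i$ visits $w$, and change $\omega_w$. This affects neither $h$ nor the other
three arms. Arm $i$ cannot now return to the origin, for it would be the reversal
of one of those three, which escape. So the event just described does not depend
on $\omega_w$, which proves the claim.

For a set $J$ of arms other than $i$, let $\alpha_J$ explore the arms in $J$. Then
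$f_h^{\alpha_J}=z+\sum_{j\notin J\cup\{i\}}y_j$. The average of this over the sets
$J$ of size $k$ is $z+(1-k/3)\sum_{j\ne i}y_j$. By Lemma~\ref{entropy} and
\eqref{data}, the corresponding average of $D(\alpha_i\mid\alpha_J)$ is at least
\[
(1-k/3)^2D(\alpha_i)\ge(1-k/3)^2\log\frac1{\pi(n)},
\]
because arm $i$ escapes with probability at most $\pi(n)$. Averaging
\eqref{chain} over the $24$ orders of the arms, we get
\[
\log\frac1{\pi_4(n)}\ge\Big(1+\frac49+\frac19\Big)\log\frac1{\pi(n)}.\qedhere
\]
\end{proof}

Next we show that $\pi_4$ cannot be too small. If it were, the total winding of
the loops on a torus would be nearly deterministic and proportional to the
height of the torus. Parity rules this out.

\begin{lem}\label{torus}
If $n\ge1$ and $\pi(n)\le\frac12$, then $np\,\chi(n)\pi_4(n)\ge1/2400$.
\end{lem}

\begin{proof}
Let $L=2n+3$, and for $W\ge L$ consider the model on the torus
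$T_W=(\Z/L\Z)\times(\Z/W\Z)$. The \emph{cut} is the set of $W$ edges between
columns $0$ and $1$. Let $N$ be the sum, over all loops, of the absolute value of
the horizontal winding number. The winding number of a loop is its signed number
of crossings of the cut, and a loop that winds lies in no translate of $Q(n)$.
Hence, as in \cite{KS},
\begin{equation}\label{parity}
N\equiv W\pmod 2,\qquad \E N\le W\pi(n).
\end{equation}

Changing the state of a vertex $u$ can change $N$ only if all four arms from $u$
escape $u+Q(n)$. Indeed, an arm that returns is a closed path of winding number
zero, and the two remaining edges at $u$ are joined by a second closed path.
According to the state of $u$, these paths are separate loops or are
concatenated. In all cases their contribution to $N$ is that of the second path.

Let $k\in\{2,3\}$ and suppose that $L\le W$ and $kW\le6L$. Let $\omega$ and $\xi$
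be \emph{independent} configurations on $T_W$ and on its $k$-fold cover $T_{kW}$.
We claim that
\begin{equation}\label{cover}
\PP\big(N(\xi)\ne kN(\omega)\big)\le1200\,np\,\chi(n)\pi_4(n).
\end{equation}
Explore, in a fixed order, all loops of $\omega$ that meet the cut, and let
$v_1,\dots,v_\tau$ be the vertices read. A vertex $v$ in the $d$-th column from
the cut is read only if one of its four rays leaves $v+Q(\min(d,n)-1)$. Thus
\[
\E\tau\le4W\big(2\chi(n)+3\pi(n-1)\big)\le20W\chi(n).
\]
For $0\le t\le\tau$ let $X_t$ be the configuration on $T_{kW}$ that equals the
lift of $\omega$ above $v_{t+1},\dots,v_\tau$, and equals $\xi$ elsewhere. The
loops of $X_0$ that meet the cut are the lifts of the explored loops, so
$N(X_0)=kN(\omega)$. Also $X_\tau=\xi$. We pass from $X_{t-1}$ to $X_t$ by changing
the $k$ vertices above $v_t$ one at a time. These are at distance at least $W$
from each other. So if $N(X_{t-1})\ne N(X_t)$, then for some $u$ above $v_t$,
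\begin{equation}\label{pivot}
\xi_u\ne\omega_{v_t}\text{ and the four arms from $u$ escape $u+Q(n)$ in $X_t$.}
\end{equation}

Condition on the first $t$ steps of the exploration, on the event $\tau\ge t$.
Let $Y$ be the configuration on $T_W$ that equals $\omega$ at
$v_{t+1},\dots,v_\tau$ and has fresh independent states elsewhere. Its conditional
law is the product law. Indeed, the states of $\omega$ off $v_1,\dots,v_t$ have
the product law, and resampling those that the exploration never reads preserves
it. The box $u+Q(n)$ projects injectively to $T_W$, so $X_t$ on this box has the
same conditional law as $Y$ on the projection. Since $X_t$ has state $\xi_u$ at
$u$, the conditional probability of \eqref{pivot} is
$(1-\mu(\omega_{v_t}))\pi_4(n)$. Given the first $t-1$ steps, $\omega_{v_t}$ has law
$\mu$, so the first factor has mean $1-\sum_s\mu(s)^2\le2p$. Summing over $t$ and
$u$ bounds the left side of \eqref{cover} by $2kp\,\pi_4(n)\E\tau$. As
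$kW\le6L\le30n$, this proves \eqref{cover}.

Suppose now that $np\,\chi(n)\pi_4(n)<1/2400$. Then the independent variables
$N(\xi)$ and $kN(\omega)$ are equal with probability greater than $\frac12$. So
they have atoms of masses $a,b>\frac12$. These atoms are at the same point, since
otherwise the probability of equality would be at most
$a(1-b)+b(1-a)<\frac12$. In other words, the ratio of $N$ to the height has a
value of probability greater than $\frac12$ on $T_W$ and on $T_{kW}$, and it is
the same value for both.

Start from the power of $2$ in $[L,2L)$. As long as the current height is even,
triple it, and then halve it until it is odd or smaller than $2L$. All heights
met lie in $[L,6L)$, and each round removes at least one factor $2$, so we end at
a power of $3$. The common value of the ratio can therefore be written with
denominator a power of $2$, and also with denominator a power of $3$. Hence it is
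an integer. It is not zero, since $N$ is odd on the last torus. On that torus
$\PP(N\ge W)>\frac12$, and \eqref{parity} gives $\pi(n)>\frac12$, a contradiction.
\end{proof}

Lemmas~\ref{four} and~\ref{torus} already bound $\chi$ from below. To bound
$\pi(n)$ at every $n$ we must exclude a sudden drop of $\pi$. We do so by showing
that the ray forced through an odd cylinder absorbs a definite fraction of the
loops in its way.

\begin{lem}\label{regular}
For all $n\ge1$ we have $p\,\chi(n)\le800\,n\pi(n)$.
\end{lem}

\begin{proof}
Take the cylinder of circumference $4n+1$ with columns $-3n-1,\dots,3n+1$. At each
end join $4n$ of the outgoing half-edges in pairs, in any fixed way. The two
remaining half-edges are the ends of one trajectory $\gamma$, which we orient from
left to right. All other trajectories are loops. Let $\mathcal E$ be the set of
edges leading east or north from a vertex in columns $-2n,\dots,2n$. Then
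$|\mathcal E|=2(4n+1)^2\le50n^2$. If such an edge $e$, leading from $v$, lies on
$\gamma$, then the ray along it leaves $v+Q(n)$. So $\PP(e\in\gamma)\le\pi(n)$, and
it suffices to prove
\begin{equation}\label{length}
\sum_{e\in\mathcal E}\PP(e\in\gamma)\ge\frac p{16}\,n\chi(n).
\end{equation}

\emph{Step 1: erasing loops.} We use a variant of Lawler's loop erasure \cite{La}
in which every loop is governed by a fair coin. Give each vertex a second,
independent state $\omega'_v$, which the light ignores, and put
$\zeta_v=(\omega_v,\omega'_v)$. Call $v$ \emph{active} if $\omega_v\ne\omega'_v$. To
\emph{flip} $v$ is to exchange its two states. Flips preserve the probability of a
configuration. Call $v$ \emph{erasable} if
\begin{itemize}
\item $\gamma=\gamma_1\ell\gamma_2$, where $\ell$ runs from a first visit to $v$ to a
second one;
\item $\omega'_v$ pairs the last edge of $\gamma_1$ with the first edge of $\gamma_2$;
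\item no active vertex other than $v$ lies on both $\gamma_1$ and $\ell$.
\end{itemize}
Such a vertex is active, and flipping it turns $\ell$ into a loop and $\gamma$ into
$\gamma_1\gamma_2$. Order the vertices of $\gamma$ by their first visits, flip the
first erasable one, and repeat. The path gets shorter each time, so we arrive at a
\emph{reduced} configuration $\zeta^*$, one with no erasable vertex. Let $\lambda$
be its left-to-right trajectory. A loop of $\zeta^*$ is \emph{rooted} if it passes
through an active vertex of $\lambda$, and its \emph{root} is the first such vertex
along $\lambda$. One pass through a root belongs to $\lambda$ and the other to its
loop.

We claim that the configurations that reduce to a given reduced $\zeta^*$ are
exactly those obtained from it by flipping a set of roots.

Suppose that the procedure flips $v$, with $\gamma=\gamma_1\ell\gamma_2$. No vertex
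$u$ preceding $v$ becomes erasable. For $\ell$ contains no active vertex preceding
$v$, so $u$ would already have been erasable before the flip. Hence all later flips
take place after $v$, and $\gamma_1$ is an initial part of $\lambda$. They take place
at vertices visited twice by the current path, so they leave the loop $\ell$ alone.
Thus $\ell$ is a loop of $\zeta^*$ with root $v$.

Conversely, flip a nonempty set of roots of $\zeta^*$, and let $v$ be the first of
them. The new path is $\lambda$ with the corresponding loops spliced in, and $v$ is
erasable by the definition of a root. Suppose that some $u$ preceding $v$ were
erasable. Being active, $u$ lies on none of the spliced loops, whose roots all come
after it. So both passes through $u$ belong to $\lambda$, and $u$ is erasable in
$\zeta^*$, which is impossible. The procedure therefore undoes the flips one by
one, and the claim follows.

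Consequently, given $\zeta^*$, each rooted loop is part of $\gamma$ with probability
$\frac12$, and $\gamma$ consists of $\lambda$ and the loops so chosen. Moreover the
law of $\zeta^*$ is the product law, restricted to reduced configurations and
multiplied by $2^{\#\text{rooted loops}}$.

\emph{Step 2: comparison with an independent configuration.} Let $\Lambda$ consist
of the path $\lambda$ and the values of $\zeta^*$ at its vertices. It is determined
by the exploration $\alpha$ that follows $\gamma$ and reads the variables $\zeta_v$.
Fix a possible value of $\Lambda$, let $S$ be the event that it is taken, and fix
$e\in\mathcal E$ not on $\lambda$. Overwrite $\zeta$ at the vertices of $\lambda$ by
the fixed values. On $S$ the result is $\zeta^*$. Let $U$ be the event that, after
overwriting, the loop through $e$ contains no active vertex of $\lambda$. It is
determined by the exploration $\beta$ that follows this loop and reads only
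vertices off $\lambda$. We show that
\begin{equation}\label{quarter}
\PP(U\mid S)\le\PP(U)^{1/4}.
\end{equation}

We may assume that $B=S\cap U$ has positive probability. Let $h$ be a history of
$\beta$ and $w=w(h)$. Write $f_h=z+y$, where $z$ is the contribution of the event
that $w$ lies on no rooted loop, and $y$ is that of its complement.

If $B$ and $h$ occur and $w$ lies on no rooted loop, then $\alpha$ does not read
$w$. Changing $\zeta_w$ then preserves $h$, $S$ and every rooted loop. These loops
and $\lambda$ use all edges at the active vertices of $\lambda$, so no new rooted
loop appears, and $U$ is preserved too. Hence $z$ is constant. If instead $w$ lies
on a rooted loop, it lies on only one, because the other pass through $w$ belongs
to the loop of $e$. Given $\zeta^*$, which determines all the events in question
and also $\zeta_w$, the exploration $\alpha$ then reads $w$ with probability
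$\frac12$. Thus $f_h^\alpha=z+y/2$. By \eqref{chain}, Lemma~\ref{entropy} and
\eqref{data},
\[
\log\frac1{\PP(S\cap U)}\ge D(\alpha)+D(\beta\mid\alpha)
\ge\log\frac1{\PP(S)}+\frac14\log\frac1{\PP(U)},
\]
which is \eqref{quarter}.

Let $H_e(u)$ be the probability that, in an independent configuration, the ray
along $e$ first meets the vertex set of $\lambda$ at $u$. The starting vertex of
$e$ counts as a meeting. Up to the first meeting the states on $\lambda$ play no
role. So Step~1 and \eqref{quarter} give
\begin{equation}\label{active}
\PP(e\in\gamma\mid S)=\tfrac12\PP(U^c\mid S)\ge\tfrac18\PP(U^c)
\ge\tfrac18\sum_{u\text{ active}}H_e(u).
\end{equation}

The function $H_e$ depends on $\Lambda$ only through the path $\lambda$. If
$H_e(u)>0$, some edge at $u$ is not on $\lambda$, so $\lambda$ visits $u$ once. For
such $u$, changing the second state of $u$ in $\zeta^*$ changes no trajectory and
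keeps the configuration reduced, since erasability involves only vertices visited
twice. Making $u$ active does not decrease the number of rooted loops. Under the
product law, a vertex with first state $s$ is active with probability
$1-\mu(s)\ge p/2$. By the description of the law of $\zeta^*$, it follows that given
$\lambda$ the vertex $u$ is active with probability at least $p/2$. Averaging
\eqref{active} yields
\begin{equation}\label{hit}
\PP(e\in\gamma\mid\lambda)\ge\frac p{16}\,
\PP(\text{an independent ray along $e$ meets }\lambda\mid\lambda).
\end{equation}
This also holds for $e$ on $\lambda$, when the left side is $1$.

\emph{Step 3: counting translates.} If $\sigma,\rho$ are finite lattice paths in
$\Z^2$ with displacements $a,b$, then the difference set of their vertex sets
satisfies
\[
|\sigma-\rho|\ge|\det(a,b)|.
\]
Indeed, let $\det(a,b)\ne0$ and $v\in\Z^2$. The periodic paths $\sigma+\Z a$ and
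$v+\rho+\Z b$ stay at bounded distance from two nonparallel lines, so they cross
and have a common vertex. Hence $\sigma-\rho$ meets every coset of $\Z a+\Z b$.

Let $\sigma$ be a piece of $\lambda$ that starts in column $0$ and stops on first
reaching $\ell^\infty$ distance $n$ from its start. Lift it to the plane. Take an
independent ray in $\Z^2$ that leaves the origin eastward, and let $R$ be the
smaller of $n$ and the supremum of its $\ell^\infty$ norm, so that $\E R=\chi(n)$.
Let $\rho$ be this ray stopped on first reaching norm $R$. Its rotation $\rho'$ by a
right angle has the law of the corresponding northbound ray. If $a,b$ are the
displacements of $\sigma,\rho$, then
\[
|\sigma-\rho|+|\sigma-\rho'|\ge|\det(a,b)|+|a\cdot b|\ge\|a\|_2\|b\|_2\ge nR.
\]
The translate $v+\rho$ meets $\sigma$ exactly when $v\in\sigma-\rho$, and likewise
for $\rho'$. Both difference sets lie in a translate of $Q(2n)$ that projects
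injectively to columns $-2n,\dots,2n$ of the cylinder. From a vertex in these
columns, rays on the cylinder and in the plane have the same law up to distance
$n$. So the probabilities on the right of \eqref{hit} sum over $e\in\mathcal E$ to
at least $n\chi(n)$. This proves \eqref{length}.
\end{proof}

\begin{proof}[Proof of the theorem]
We may assume that $\pi(n)\le\frac12$. By Lemmas~\ref{torus}, \ref{regular}
and~\ref{four}, in this order,
\[
\frac1{2400}\le np\,\chi(n)\pi_4(n)\le800\,n^2\pi(n)\pi_4(n)
\le800\,n^2\pi(n)^{23/9}.
\]
Since $2400\cdot800<300^{23/9}$, the theorem follows.
\end{proof}

\noindent Remarks
\begin{enumerate}
\item The theorem falls short of the expected truth, which is $1/\log n$ for
$p<1$ and $n^{-1/4}$ for $p=1$. We made no attempt to optimize the constant $300$.
\item An exponent $c$ in Lemma~\ref{four} would give the exponent $2/(1+c)$ in the
theorem. At $p=1$ rays do not cross, so when all four arms escape, opposite arms
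share no vertex but the origin. One may then take $c=2$ and obtain $n^{-2/3}$, as
percolation methods also do. For $p<1$ we could neither prove nor disprove that
$\pi_4(n)\le C\pi(n)^2$.
\item The ray crossing the odd cylinder is longer than a straight line by a power.
By \eqref{length}, the theorem and $\chi(n)\ge n\pi(n)$, the expected length of
$\gamma$ is at least $p\,n^{28/23}/4800$.
\item The proof of Lemma~\ref{four} uses no geometry. It applies to independent
pairings, with arbitrary laws, on any $4$-regular graph. The probability that all
four arms from a vertex leave a given finite set is at most
$(q_1q_2q_3q_4)^{7/18}$, where $q_i$ is the probability that arm $i$ does. In
particular this holds for the Manhattan model. The theorem fails for that model at
high density \cite{KS}, and the odd circumferences used in Lemmas~\ref{torus}
and~\ref{regular} are not available there.
\end{enumerate}

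\end{document}
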